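\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\renewcommand\P{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\bk{\mathbf k}
\newcommand\oD{\overline{\Delta}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\MF{\operatorname{MF}}
\newcommand\rk{\operatorname{rk}}
\newcommand\GL{\mathrm{GL}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

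\begin{document}

\title{Fibre products as kernels for quiver flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segal and Tseu showed that, after passing to matrix factorizations, the window equivalence for a stratified Mukai flop is induced by the reduction of a fibre product. They conjectured that this fibre product is already reduced. We prove the conjecture and extend their theorem to framed symmetric quivers. Under a mild condition on the framing, the fibre product is a window kernel if and only if it is irreducible, if and only if the unframed moduli spaces are smooth. We also give the exact criterion for every single wall-crossing, and a version with normalization for any two chambers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} predict that two crepant resolutions $Y_+\to Y_0\leftarrow Y_-$ have equivalent derived categories. The first candidate for a Fourier--Mukai kernel is the structure sheaf of
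$$P=Y_+\times_{Y_0}Y_- .$$
It is correct for standard flops \cite{BO}, threefold flops \cite{Chen}, Mukai flops \cite{Kaw, Nam1}, Grassmannian flops \cite{BCFMV} and the Abuaf flop \cite{Hara}. Namikawa \cite{Nam2} found that it fails for stratified Mukai flops, which relate the cotangent bundles of dual Grassmannians. There the equivalence is due to Cautis--Kamnitzer--Licata \cite{CKL}, and its kernel is a more delicate sheaf \cite{Cautis}.

Halpern-Leistner and Sam \cite{HLS}, building on \cite{SVdB}, gave another construction using magic windows, and Tseu \cite{Tseu} matched it with the first. It replaces the cotangent bundles by matrix factorizations on larger spaces $E_\pm$, which parametrize framed representations of the quiver with one loop. Segal and Tseu \cite{ST} proved that in this setting the kernel is the structure sheaf of $(E_+\times_{E_0}E_-)_{\mathrm{red}}$. They conjectured that the reduction is unnecessary, and checked this by computer for $\mathrm{Gr}(k,n)$ with $k\leq 3$.

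Every Nakajima quiver variety has a similar description by a symmetric quiver, so one can also ask how far their theorem extends. In this paper we prove the conjecture and answer this question. What is special about one loop turns out to be that the conjugation invariants of a single matrix form a polynomial ring.

\subsection{Results and outline}\label{sec.results}

We work over $\C$. Let $Q$ be a symmetric quiver, with $q_{ij}=q_{ji}$ arrows from $i$ to $j$. For dimension vectors put $|d|=\sum d_i$ and
$$(d,d')=\sum_{i,j}q_{ij}d_id'_j-\sum_id_id'_i .$$
Write $e_i$ for the unit vectors, $\Rep_d$ for the space of representations of dimension $d$, and $M_d$ for its affine quotient.

Fix a dimension vector $v$ with all $v_i>0$, and put $Y_0=M_v$. Given $\theta$ with $\theta\cdot v=0$, a representation is \emph{stable} if $\theta\cdot d<0$ for the dimension $d$ of each proper non-zero subrepresentation. We call $\theta$ \emph{generic} if $\theta\cdot d\neq0$ for $0<d<v$. Two generic choices $\theta_\pm$ give moduli spaces $Y_\pm$, which we always assume to be non-empty. They are resolutions of $Y_0$, related by the window equivalences of \cite{HLS}. Let $P$ be their scheme-theoretic fibre product, and $\oD\subset P$ the closure of the diagonal over the locus of simple representations.

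Suppose that $Q$ is \emph{framed}, meaning that it has a chosen vertex $\infty$ with $v_\infty=1$. Write $v=e_\infty+\bk$, and let $\theta^{\mathrm{fr}}$ be the stability condition with $\theta_i^{\mathrm{fr}}=1$ for $i\neq\infty$. The \emph{framed flop} is the case $\theta_\pm=\pm\theta^{\mathrm{fr}}$.

\begin{thm}\label{thm.main}
For a framed flop, consider the following conditions.
\begin{enumerate}
\item[(a)] $M_d$ is smooth for every $d\leq\bk$.
\item[(b)] For every non-zero $d\leq \bk$ we have
$$h(d):=\sum_i(q_{ii}-1)\binom{d_i}{2}+\sum_{i<j}q_{ij}d_id_j-|d|\;<\;0 .$$
\item[(c)] $P$ is irreducible.
\item[(d)] $\cO_P$ is the kernel of a window equivalence $D^b(Y_+)\to D^b(Y_-)$.
\item[(e)] $\cO_{\oD}$ is the kernel of a window equivalence $D^b(Y_+)\to D^b(Y_-)$.
\end{enumerate}
Conditions \textup{(a)} and \textup{(b)} are equivalent. They imply the other three, and they imply that $P$ is reduced, normal and Cohen--Macaulay.

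Suppose that for each $i\ne\infty$ the space $Y_+$ remains non-empty when $v$ is replaced by $v-e_i$. Then all five conditions are equivalent.
\end{thm}

Let $Q_{m,n}$ be the framed quiver with one further vertex, which carries $m$ loops and has $n\geq1$ arrows to and from $\infty$. The last hypothesis is automatic here. For $\bk=k$, condition (b) says that $(m-1)(k-1)\leq1$. The case $m=0$ is the Grassmannian flop. For $m=1$ the spaces $E_\pm$ of \cite{ST} are open subsets of $Y_\pm$, and we obtain their conjecture.

\begin{cor}\label{cor.ST}
For every stratified Mukai flop the scheme $E_+\times_{E_0}E_-$ is reduced, and its structure sheaf is the kernel of the window equivalence on matrix factorizations.

For generic $k\times k$ matrices $p_1,a,p_2$, the entries of $ap_2-p_1a$ and the coefficients of $\det(t-p_1)-\det(t-p_2)$ generate a prime ideal.
\end{cor}

Next we treat an arbitrary wall, with no hypothesis on the framing. Let $Q$ be framed, and let $\theta$ be a stability condition with strictly semistable points and moduli space $Y_\theta$. Assume that all $d\le\bk$ with $\theta\cdot d=0$ are multiples of one primitive dimension vector $\alpha$. Take $\theta_\pm=\theta\pm\epsilon\theta^{\mathrm{fr}}$ for small $\epsilon>0$, and put $P_\theta=Y_+\times_{Y_\theta}Y_-$. Call a dimension vector \emph{simple} if it is the dimension of a simple representation.

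\begin{thm}\label{thm.wall}
Let $m=1+(\alpha,\alpha)$, and let $k$ be the largest integer such that $v-k\alpha$ is simple. The following are equivalent:
\begin{enumerate}
\item[(i)] $(m-1)(k-1)\leq1$;
\item[(ii)] $P_\theta$ is irreducible;
\item[(iii)] $\cO_{P_\theta}$ is the kernel of a window equivalence;
\item[(iv)] $\cO_{\oD}$ is the kernel of a window equivalence.
\end{enumerate}
\end{thm}

Finally, for two arbitrary chambers we have:

\begin{thm}\label{thm.general}
Let $Q$ be any symmetric quiver and $\theta_\pm$ any two generic stability conditions. If $P$ is irreducible, then the structure sheaf of the normalization of $P_{\mathrm{red}}$ is the kernel of a window equivalence.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Each kernel we construct also gives the window equivalence on matrix factorizations, for every potential (Remark \ref{rem.MF}). The converse implications concern $D^b(Y_\pm)$. We do not claim that sheaves which differ there stay different for a non-zero potential.
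\item For the tripled quiver of a Nakajima variety $m$ is odd, and $m=1$ exactly when $\alpha=e_i$ for a loop-free vertex $i$ of the original quiver. So the theorem of \cite{ST} extends to these walls, to the walls with $k=1$, and to no others.
\item When (b) fails, the kernel of a framed flop is still an explicit ideal in $\cO_P$. Proposition \ref{prop.loops} computes it for $Q_{m,n}$. This includes the quiver $Q_{3,1}$ that underlies $\mathrm{Hilb}^k(\C^2)$.
\item We do not know whether the normalization in Theorem \ref{thm.general} is ever needed.
\end{enumerate}
\end{rem}

Segal and Tseu start from a candidate kernel and bound its weights. We start from the kernel supplied by tilting theory, and show in Section \ref{sec.windows} that it is a Cohen--Macaulay sheaf. Section \ref{sec.quivers} computes it in codimension one. Section \ref{sec.irreducible} proves Theorem \ref{thm.general}, Section \ref{sec.framed} proves Theorems \ref{thm.main} and \ref{thm.wall}, and Section \ref{sec.comparison} returns to stratified Mukai flops.

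\section{Magic windows and tilting kernels}\label{sec.windows}

Let $U$ be a self-dual representation of a connected reductive group $G$. Put $Y_0=U/\!/G$ and $N=\dim U-\dim G$. The Luna strata of $Y_0$ are indexed by the stabilizers $H$ of closed orbits. The following is the estimate behind the smallness results for symmetric quivers in \cite[\S4]{Rei}.

\begin{lem}\label{lem.dim}
The part of $U\times_{Y_0}U$ over a stratum with stabilizer $H$ has dimension at most $N+2\dim G-\rk H$.
\end{lem}

\begin{proof}
Write the slice representation as $L^H\oplus L'$. It has dimension $N+\dim H$, and it is self-dual because $U$ and $\mathfrak g/\mathfrak h$ are. By \cite{Luna} the stratum has dimension $\dim L^H$, and the fibres of $U\to Y_0$ over it are $G\times_H\mathcal N$, where $\mathcal N$ is the null cone of $L'$.

The null cone is swept out by finitely many subspaces $(L')^{\lambda>0}$. Each is stable under a Borel subgroup and has dimension at most $\frac12\dim L'$. So $2\dim\mathcal N\leq\dim L'+\dim H-\rk H$. Now add twice the fibre dimension to $\dim L^H$.
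\end{proof}

Suppose that $G$ acts freely on a non-empty open subset of $U$. Then the set of pairs $(gu,u)$ has dimension $N+2\dim G$, so the generic $H$ is finite. The generic fibre of $U\to Y_0$ is then a single orbit, so the generic $H$ is trivial. Write $Y^o\subset Y_0$ for this open stratum.

Now take two stability conditions, neither lying on a hyperplane spanned by weights of $U$. Assume that their semistable loci $U_\pm$ are non-empty and that $G$ acts freely on them. Put $Y_\pm=U_\pm/G$. Both contain $Y^o$, and we write $j\colon\Delta\hookrightarrow P$ for its diagonal and $\pi_\pm\colon P\to Y_\pm$ for the projections.

A closed orbit with finite stabilizer lies in $U_\pm$, so every stratum other than $Y^o$ has $\rk H\geq1$. By Lemma \ref{lem.dim},
\begin{equation}\label{eq.dim}
\text{the part of $P$ over the stratum of $H$ has dimension at most $N-\rk H$.}
\end{equation}

For a cocharacter $\lambda$ of a maximal torus, let $\eta_\lambda$ be the sum of the positive $\lambda$-weights of $U$ minus the same sum for $\mathfrak g$. A real character $\delta$ of $G$ defines the polytope
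$$\{\chi:\ |\langle\lambda,\chi-\delta\rangle|\leq\eta_\lambda/2\text{ for all }\lambda\}.$$
We require that its boundary contain no lattice points. The \emph{window} of $\delta$ is the set of irreducible representations whose weights lie in this polytope. Let $T$ be their direct sum, and $\cT_\pm$ the associated bundles on $Y_\pm$.

\begin{thm}[{\cite[Thm.~3.2]{HLS}}]\label{thm.HLS}
The subcategory of $D^b([U/G])$ generated by the window restricts by equivalences to $D^b(Y_\pm)$. In particular $\cT_\pm$ are tilting bundles, both with endomorphism algebra $A=(\End T\otimes\cO(U))^G$.
\end{thm}

The algebra $A$ is finite over $\cO(Y_0)$ and has finite global dimension \cite[Thm.~7.6]{HV}. The window equivalence is $R\Hom(\cT_+,-)\otimes^L_A\cT_-$, so its kernel is
$$\cK=\cT_+^\vee\boxtimes^L_A\cT_- .$$
We compare its homological dimension with the codimension of its support, as in \cite{BKR}.

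\begin{prop}\label{prop.CM}
The kernel $\cK$ is a Cohen--Macaulay sheaf with support $\oD$. It is the submodule of $j_*\cO_\Delta$ whose pull-back to $U_+\times U_-$ is generated by the matrix entries of $T(g)$, where $g\in G$ is defined over $\Delta$ by $u_1=gu_2$.
\end{prop}

\begin{proof}
Resolve $A$ by finitely generated free bimodules. This represents $\cK$ by a complex of vector bundles in degrees $\leq0$, whose fibre at $(u_1,u_2)$ computes $\Tor^A_\bullet(\cT^\vee_+|_{u_1},\cT_-|_{u_2})$. These groups vanish outside $P$, since there some central element of $A$ acts on the two modules by different scalars.

The module $M=\cT_+^\vee|_{u_1}=R\Hom(\cT_+,\cO_{u_1})$ has finite projective dimension, and
$$\Ext^i_A(M,A)=\Ext^i_{Y_+}(\cO_{u_1},\cT_+)=0\quad\text{for }i>N.$$
So its projective dimension is at most $N$. Hence $\cK$ is locally a complex of vector bundles in degrees $[-N,0]$.

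By \eqref{eq.dim} this complex is exact outside a subset of codimension $N$ in the smooth variety $Y_+\times Y_-$. The acyclicity lemma \cite{PS} shows that $\cK$ is a sheaf. The Auslander--Buchsbaum formula then shows that it is Cohen--Macaulay of pure dimension $N$. By \eqref{eq.dim} again it has no associated points outside $\Delta$.

Over $Y^o$ the algebra $A$ is the full endomorphism algebra of the bundle $\cT_\pm$, so evaluation identifies $\cK|_\Delta$ with $\cO_\Delta$. Therefore $\cK$ is the image of the evaluation map $\cT_+^\vee\boxtimes\cT_-\to j_*\cO_\Delta$.
\end{proof}

To reach the scheme structure of $P$ we use global generation, which plays a similar role in \cite{VdB}. Call a representation $F$ \emph{positive} if the covariants $U\to F$ generate the bundle $\cF_-$ on $Y_-$, and the covariants $U\to F^\vee$ generate $\cF_+^\vee$ on $Y_+$. Sums, summands and tensor products of positive representations are positive.

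\begin{lem}\label{lem.a}
If $F$ is positive, there is a unique map $a_F\colon\pi_-^*\cF_-\to\pi_+^*\cF_+$ on the scheme $P$ which sends $\pi_-^*s$ to $\pi_+^*s$ for every covariant $s\colon U\to F$. It commutes with all covariants $U\to\End F$.
\end{lem}

\begin{proof}
Suppose that $\sum f_i\,\pi_-^*s_i=0$ for local functions $f_i$ on $P$. For every covariant $\sigma\colon U\to F^\vee$ we get $\sum f_i\langle\sigma,s_i\rangle=0$. The functions $\langle\sigma,s_i\rangle$ come from $Y_0$, so the same equation says that $\pi_+^*\sigma$ kills $\sum f_i\,\pi_+^*s_i$. The sections $\sigma$ generate $\cF_+^\vee$, so this sum is zero. Thus $a_F$ is well defined. The remaining claims can be checked on the generators $\pi_-^*s$, where they are clear.
\end{proof}

\begin{prop}\label{prop.ideal}
If $T$ is positive, then $\cK$ is isomorphic to the ideal of $\cO_P$ generated by the entries of $a_T$. If the window also contains the trivial representation, then $\cK\cong\cO_P$, and $P=\oD$ is integral and Cohen--Macaulay.
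\end{prop}

\begin{proof}
By Lemma \ref{lem.a} the pairing $\xi\otimes\tau\mapsto\langle\xi,a_T\tau\rangle$ is balanced over $A$. So it defines a map $\cK\to\cO_P$, whose image is the stated ideal. Over $\Delta$ we have $a_T=T(g)$, and the map is an isomorphism. It is therefore injective by Proposition \ref{prop.CM}. A trivial summand of $T$ contributes the entry $1$.
\end{proof}

\begin{rem}\label{rem.MF}
Let $W\in\cO(Y_0)$. The sheaf $\cK$ is killed by $W_2-W_1$, so it is an object of $\MF(Y_+\times Y_-,W_2-W_1)$. The window in $\MF([U/G],W)$ is generated by factorizations whose terms are sums of window bundles. The natural isomorphism $\cT_-\to R\pi_{-*}(\pi_+^*\cT_+\otimes\cK)$ is $A$-linear, so it applies termwise to these factorizations. Hence $\cK$ also induces the window equivalence $\MF(Y_+,W)\to\MF(Y_-,W)$. All the constructions respect an R-charge.
\end{rem}

\section{Review of symmetric quivers}\label{sec.quivers}

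We return to Section \ref{sec.results}. Now $U=\Rep_v$ and $G=\prod\GL(S_i)/\C^*$, with $\dim S_i=v_i$. The observation after Lemma \ref{lem.dim} shows that the dimension vector of a stable representation, for any stability condition, is simple. In particular $v$ is simple.

Let $B$ be a union of bases of the $S_i$. A subset $J\subset B$ has a dimension vector $d$, and it defines a cocharacter $\lambda_J$ which scales the vectors in $J$. Put $\chi(J)=\langle\lambda_J,\chi\rangle$. Every hyperplane spanned by weights of $U$ has the form $\chi(J)=0$, so Section \ref{sec.windows} applies to generic $\theta_\pm$.

The function $\eta_\lambda$ is linear on the cones of the braid arrangement, whose rays are the $\lambda_J$. So the window of $\delta$ is defined by
$$|\chi(J)-\delta\cdot d|\leq\eta_d/2\quad\text{for all }J,\qquad\text{where }\eta_d=(d,v-d).$$

\subsection{Local models}

Let $\theta$ be zero, or a wall as in Theorem \ref{thm.wall}. A point of $Y_\theta$ is a sum $\bigoplus R_s^{\oplus v'_s}$ of distinct $\theta$-stable representations. Its \emph{local quiver} $Q'$ is the symmetric quiver with vertices $s$ for which the map $\iota\colon e_s\mapsto\dim R_s$ preserves the bilinear form.

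By Luna's theorem, near this point the maps $Y_\pm\to Y_\theta$ are \'etale locally the maps $Y'_\pm\to Y_0'$ for $(Q',v',\theta_\pm\circ\iota)$ near the origin. The bundle associated with a representation of $G$ becomes the bundle associated with its restriction to the stabilizer. See \cite{LP, ALB, Rei}. We use three consequences.

\begin{enumerate}
\item[(L1)] If the $R_s$ are simple, then $d'$ is simple for $Q'$ if and only if $\iota d'$ is simple for $Q$. This holds because simple representations are dense whenever they exist.
\item[(L2)] Every dimension vector $d$ has a \emph{coarsest} decomposition into simple vectors, which is obtained from any other by grouping terms. It is the type of a general point of the irreducible variety $M_d$.
\item[(L3)] If $Y_+\times_{Y_\theta}Y_-$ is irreducible, so is the fibre product in each local model. Indeed, the diagonal is dense over a neighbourhood of the origin, hence everywhere by scaling. Conversely, if all the local fibre products are integral and normal, so is $Y_+\times_{Y_\theta}Y_-$.
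\end{enumerate}

\subsection{The kernel in codimension one}

Put
$$\Lambda=\{d:\ d\text{ and }v-d\text{ are simple}\}.$$
Since $v$ is indivisible, the strata of $Y_0$ with $\rk H=1$ consist of sums of two distinct simple representations, of dimensions $d$ and $v-d$ with $d\in\Lambda$. Call this stratum $\Sigma_d$. Its local quiver has two vertices of dimension one, with $\eta_d\geq1$ arrows in each direction.

\begin{lem}\label{lem.codim1}
Let $d\in\Lambda$ with $\theta_+\cdot d>0$. Over a neighbourhood of $\Sigma_d$ the variety $\oD$ is smooth, and the following hold.
\begin{enumerate}
\item If $\theta_-\cdot d>0$, then $\cK=\cO_{\oD}$. If also $\eta_d\geq2$, then $P$ is reducible.
\item If $\theta_-\cdot d<0$, then $P=\oD$, the preimage of $\Sigma_d$ is a divisor $D_d$, and
$$\cK=\cO_{\oD}(-r_dD_d),\qquad r_d=\lceil\delta\cdot d-\eta_d/2\rceil .$$
\end{enumerate}
If $r_d=0$ for all $d$ as in \textup{(2)}, then $\cK\subset j_*\cO_\Delta$ is the structure sheaf of the normalization of $\oD$.
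\end{lem}

\begin{proof}
In the local model let $x,y\in\C^{\eta_d}$ be the arrows out of and into the vertex corresponding to $d$. Loops only contribute a smooth factor. The space $Y_+$ is given by $x\neq0$.

In case (1) the same is true of $Y_-$. So $\oD$ is the diagonal and $T(g)$ is regular and invertible, while $P$ contains $\P^{\eta_d-1}\times\P^{\eta_d-1}$.

In case (2) the space $Y_-$ is given by $y\ne0$. The equations $x_1\otimes y_1=x_2\otimes y_2$ of $P$ say that $x_2=ax_1$ and $y_1=ay_2$ for a unique $a$. So $P$ is smooth, $D_d=\{a=0\}$ and $g=\lambda_J(a)$. Hence $\cK$ is generated by the powers $a^r$, where $r$ runs over the $\lambda_J$-weights of $T$.

These weights lie among the $\eta_d$ consecutive integers starting at $r_d$. They all occur, because the restriction of the generator $\cT_+$ to the fibre $\P^{\eta_d-1}$ is a generator, and this restriction is a sum of the line bundles $\cO(-r)$.

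For the last claim, both sheaves satisfy $S_2$. By \eqref{eq.dim} they agree outside codimension two.
\end{proof}

\section{Irreducible fibre products}\label{sec.irreducible}

To prove Theorem \ref{thm.general} we need one $\delta$ for which all the $r_d$ vanish. The next lemma reduces this to strata with $\rk H=2$. For $v=(1,\dots,1)$ it is a statement about the bonds of a graph, and follows from Tutte's path theorem \cite{Tut}.

A \emph{triangle} is a decomposition $v=d_1+d_2+d_3$ into simple vectors with $(d_s,d_t)>0$ for $s\ne t$. By (L1) its three terms lie in $\Lambda$.

\begin{lem}\label{lem.linear}
Let $v$ be any simple dimension vector with all $v_i>0$. Suppose that $f\colon\Lambda\to\R$ satisfies $f(v-d)=-f(d)$ and has sum zero on each triangle. Then $f$ extends uniquely to a linear form $\ell$ with $\ell(v)=0$.
\end{lem}

\begin{proof}
Call $e_i+e_j$ an \emph{edge} if it is simple, that is, if $(e_i,e_j)>0$. We allow $i=j$. If $d$ is simple and $|d|\geq2$, then each $e_i\leq d$ is a term of some edge $\varepsilon\leq d$. This is because the support of $d$ is connected, and carries at least two loops if it is a single vertex.

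We use induction on $|v|$. The cases $|v|\leq2$ are clear, and so is the case where $v=e_i+e_j+e_l$ is a triangle. If $|v|=3$ and $(e_i,e_j)\leq0$, then $e_i+e_l$ and $e_j+e_l$ are edges, so $l\neq i,j$. Here $\Lambda=\{e_i,e_j,v-e_i,v-e_j\}$, and we put $\ell(e_l)=-f(e_i)-f(e_j)$.

Let $|v|\geq4$, and let $\tau$ be a decomposition of $v$ into fewer than $|v|$ simple vectors. Choose one simple representation for each distinct term and form the local quiver. By (L1) and induction we get unique numbers $\ell_\tau(d_s)$, with sum zero, whose partial sums give $f$ on those partial sums of $\tau$ that lie in $\Lambda$.

If $\tau'$ is obtained by grouping terms of $\tau$, then $\ell_{\tau'}$ is obtained by adding the corresponding values of $\ell_\tau$. This is uniqueness, applied to $\tau'$ viewed as a decomposition for the local quiver of $\tau$.

For an edge $\varepsilon\leq v$, let $\tau(\varepsilon)$ consist of $\varepsilon$ and unit vectors. If $\varepsilon\leq v-e_i$, put $\ell(e_i)=\ell_{\tau(\varepsilon)}(e_i)$. This does not depend on $\varepsilon$, by (L2) for $v-e_i$. There are two cases.

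Suppose first that there are edges with $\varepsilon+\varepsilon'\leq v$. Then $\ell(e_i)$ is defined for every $i$, and we extend $\ell$ linearly. Comparing $\tau(\varepsilon)$ and $\tau(\varepsilon')$ with the decomposition into $\varepsilon$, $\varepsilon'$ and unit vectors gives $\ell_{\tau(\varepsilon)}(\varepsilon)=\ell(\varepsilon)$. Hence $\ell(v)=0$.

Otherwise, consider the graph on $B$ defined by the edges. It has at least four vertices, no isolated vertex and no two disjoint edges, so it is a star. Its centre lies over a vertex $c$, and $v_c=1$ by symmetry. The value $\ell(e_i)$ has been defined exactly for $i\neq c$. We define $\ell(e_c)$ by requiring $\ell(v)=0$.

In both cases, for every edge $\varepsilon\le v$, the functions $\ell$ and $\ell_{\tau(\varepsilon)}$ agree on the unit terms of $\tau(\varepsilon)$ and have sum zero. So they agree on all terms. If $d\in\Lambda$, then $d$ or $v-d$ contains an edge $\varepsilon$. Thus $d$ is a partial sum of $\tau(\varepsilon)$, and $\ell(d)=f(d)$. Any extension of $f$ must induce all the $\ell_{\tau(\varepsilon)}$, so $\ell$ is unique.
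\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
For $d\in\Lambda$ put
$$f(d)=\operatorname{sign}(\theta_+\cdot d)\,(\eta_d/2-1).$$
Consider a triangle. Each $\eta_{d_s}$ is at least $2$, so by Lemma \ref{lem.codim1}(1) the signs of $\theta_+$ and $\theta_-$ on $d_s$ are opposite. Exchanging $Y_+$ and $Y_-$ only negates $f$ on the triangle, so we may assume that $\theta_+$ has signs $(+,+,-)$.

Choose three distinct simple representations of dimensions $d_s$. This is possible, since $\dim M_{d_s}=1+(d_s,d_s)>0$ if $d_s$ is repeated. The local quiver has three vertices of dimension one.

Let $u_1$ have non-zero arrows $1\to3$ and $2\to3$, and let $u_2$ have non-zero arrows $3\to1$ and $3\to2$. Give the arrows $1\to2$ arbitrary values $c_1,c_2\in\C^{(d_1,d_2)}$ respectively, and set all other arrows to zero. Then $u_1\in Y'_+$ and $u_2\in Y'_-$ both lie over the origin. On the closure of the diagonal we have $c_1\wedge c_2=0$. So (L3) forces $(d_1,d_2)=1$.

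It follows that $\eta_{d_1}+\eta_{d_2}=\eta_{d_3}+2$, which says that $\sum f(d_s)=0$. Take $\ell$ from Lemma \ref{lem.linear} and put
\begin{equation}\label{eq.delta}
\delta=\ell+\epsilon\theta_+ .
\end{equation}
For small $\epsilon>0$ this defines a window, because $\theta_+$ is generic. If $d\in\Lambda$ and $\theta_+\cdot d>0$, then $r_d=\lceil-1+\epsilon\theta_+\cdot d\rceil=0$. Now apply Lemma \ref{lem.codim1}.
\end{proof}

\section{Framed flops}\label{sec.framed}

\subsection{The polynomial window}\label{sec.polynomial}

Consider a framed flop. Identify $G$ with $\prod_{i\neq\infty}\GL(S_i)$ and put $S=\bigoplus_{i\ne\infty}S_i$. Write a representation as $(x,y,p)$, where $x$ denotes the arrows from $S$ to $S_\infty$, $y$ those from $S_\infty$ to $S$, and $p$ the rest.

On $U_-$ the paths starting at $\infty$ span $S$, and on $U_+$ the paths ending at $\infty$ span $S^\vee$. So $S$ is positive, and Lemma \ref{lem.a} gives a map $a=a_S$ on $P$. Every polynomial representation $F$ of $G$ is then positive, with $a_F=F(a)$.

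The quadratic part of $h(d)$ is $\frac12(d,d)$, and that of $\eta_d/2$ is $-\frac12(d,d)$. So we can define a character $\delta$ by
$$\delta\cdot d=\eta_d/2+h(d)+\epsilon|d|\qquad(d\le\bk).$$
For small $\epsilon>0$ its window is given by
\begin{equation}\label{eq.window}
h(d)<\chi(J)\leq h(d)+\eta_d\qquad\text{for all non-empty }J\subset B\setminus\{\infty\}.
\end{equation}

\begin{lem}\label{lem.window}
The window \eqref{eq.window} consists of polynomial representations. It contains the trivial representation if and only if \textup{(b)} holds.
\end{lem}

\begin{proof}
Since $h(e_i)=-1$, every weight in the window has non-negative entries. The window is non-empty by Theorem \ref{thm.HLS}, so all the upper bounds in \eqref{eq.window} are non-negative. Hence $\chi=0$ satisfies \eqref{eq.window} exactly when it satisfies the lower bounds.
\end{proof}

By Proposition \ref{prop.ideal}, condition (b) now implies (c), (d) and (e), and it implies that $P$ is integral and Cohen--Macaulay. By Lemma \ref{lem.codim1} and \eqref{eq.dim}, $P$ is smooth in codimension one, so it is normal.

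\subsection{Smoothness of the unframed quotients}

Quivers with smooth quotients were classified by Bocklandt \cite{Boc}. We prove the equivalence of (a) and (b) directly.

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Both conditions ignore the framing, and (b) passes to smaller vectors. So it suffices to show that $M_\bk$ is smooth, and we may choose a framing with $Y_\pm$ non-empty and no loops at $\infty$.

Use the window \eqref{eq.window}, and grade $A$ by degree in $(x,y)$. Then $A_0=(\End T\otimes\cO(\Rep_\bk))^G$. The scalars in $G$ act trivially on $\Rep_\bk$, and with positive weight on every non-trivial summand of $T$. Hence $\cO(M_\bk)$ is a direct factor of the ring $A_0$.

Regard the residue field at the origin of $M_\bk$ as a graded $A$-module in degree zero. It has a finite resolution by graded projective modules generated in non-negative degrees. The degree zero part is a finite projective resolution over $A_0$. So the cone $M_\bk$ is smooth at its vertex, hence everywhere.
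\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Let $d\leq\bk$ be a minimal non-zero vector with $h(d)\geq0$. Then $|d|\geq2$. For every splitting $d=d'+d''$ into non-zero vectors,
$$(d',d'')=h(d)-h(d')-h(d'')\geq2 .$$
The representations with a subrepresentation of dimension $d'$ form a subset of codimension at least $(d',d'')$. Indeed, preserving a given subspace imposes $\sum q_{ij}d'_id''_j$ linear conditions, and the subspace depends on $\sum d_i'd_i''$ parameters. So the complement of the simple locus $\Rep_d^s$ has codimension at least two.

If the cone $M_d$ is smooth, it is an affine space. The complement of its simple locus $M_d^s$ contains no hypersurface, since that would pull back to a hypersurface in $\Rep_d$. Hence $\pi_2(M_d^s)=0$, and also $\pi_1(\Rep^s_d)=0$.

The map $\Rep_d^s\to M^s_d$ is a principal bundle for $\prod\GL_{d_i}/\C^*$, so this group must be simply connected. But its fundamental group is $\Z^{\operatorname{supp}d}/\Z d$, which is non-zero because $|d|\geq2$.
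\end{proof}

\subsection{The converse}

The last hypothesis of Theorem \ref{thm.main} says that $e_i\in\Lambda$ for all $i\neq\infty$. Assume this. Condition (d) implies (c) by Proposition \ref{prop.CM}, so two implications remain.

\begin{proof}[Proof that \textup{(c)} implies \textup{(b)}]
The character \eqref{eq.delta} has $\delta\cdot e_i=\eta_{e_i}/2-1+\epsilon$, so its window is \eqref{eq.window}. By the proof of Theorem \ref{thm.general}, the subsheaf $\cK\subset j_*\cO_\Delta$ contains $1$. So the entries of $T(a)$ have no common zero on $P$.

Take a simple representation $(x,y,p)$. The pair $\big((x,0,p),(0,y,p)\big)$ is a point of $P$, and $a=0$ there. Hence $T(0)\neq0$, which means that $T$ has a trivial summand. Now apply Lemma \ref{lem.window}.
\end{proof}

\begin{proof}[Proof that \textup{(e)} implies \textup{(c)}]
For some window we have $\cK=\phi\,\cO_{\oD}$ inside $j_*\cO_\Delta$, where $\phi$ is an invariant unit on the simple locus $U_+\cap U_-$. Factoring into irreducible polynomials gives $\phi=\phi_+\phi_-$, with $\phi_\pm$ a semi-invariant unit on $U_\pm$. If $\phi_-$ has weight $\chi$, then over $\Delta$
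$$\phi=\phi_+(u_1)\,\phi_-(u_2)\,\chi(g).$$
So after tensoring the window by $\chi^{-1}$ we may assume that $\cK=\cO_{\oD}$.

By Lemma \ref{lem.codim1} we then have $r_{e_i}=0$ for all $i\ne\infty$, so $T$ is polynomial. By Proposition \ref{prop.ideal} the entries of $T(a)$ generate an ideal of $\cO_P$ with support $\oD$. This ideal surjects onto $\cO_{\oD}$, so it is the unit ideal near $\oD$. Hence $\oD$ is open and closed in $P$.

The maps $Y_\pm\to Y_0$ are proper and birational with normal target, so they have connected fibres. Thus $P$ is connected, and $P=\oD$.
\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\subsection{Crossing one wall}

\begin{proof}[Proof of Theorem \ref{thm.wall}]
A point of $Y_\theta$ has the form $R_\infty\oplus\bigoplus R_s^{\oplus v'_s}$, where $R_\infty$ contains the framing vertex and $\dim R_s=j_s\alpha$. Dimensions of stable representations are simple. So $\sum j_sv'_s\leq k$, we have $k\geq1$, and some multiple $j\alpha$ is simple. The local model at this point is a framed flop.

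We claim that $\alpha$ is simple. By (L1), the local quiver of its coarsest decomposition has no arrows between distinct vertices. It is connected, because $j\alpha$ is simple. So it has one vertex, and the claim follows as $\alpha$ is primitive. By (L1) again, if $m\leq1$ then no higher multiple of $\alpha$ is simple.

Note also that the vectors in Lemma \ref{lem.codim1}(2) are exactly the multiples $j\alpha\in\Lambda$. Putting $b=\delta\cdot\alpha-\eta_\alpha/2$, we have
\begin{equation}\label{eq.rj}
r_{j\alpha}=\Big\lceil jb+(m-1)\binom j2\Big\rceil .
\end{equation}

Suppose that (i) holds. In each local model $(e_s,e_t)=(m-1)j_sj_t$. If $m\leq1$, this gives $h(d)\leq-|d|$. Otherwise $k=1$ or $m=k=2$, and $h(d)=-1$ for each non-zero unframed $d\le v'$. So every local model satisfies (b). By Theorem \ref{thm.main} and (L3), $P_\theta$ is integral and normal, and hence equals $\oD$.

Choose a window with $-1<b<-\frac12$. If $j\alpha\in\Lambda$, then $j=1$ or $j=m=2$, and in both cases \eqref{eq.rj} vanishes. Lemma \ref{lem.codim1} gives $\cK=\cO_{P_\theta}$. This proves (ii), (iii) and (iv).

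Suppose that (i) fails, so that $m,k\geq2$. Choose simple representations $R_\infty$ and $R$ of dimensions $v-k\alpha$ and $\alpha$. Up to loops at $\infty$, the local model at $R_\infty\oplus R^{\oplus k}$ is $Q_{m,n}$ with $n\ge1$ and $\bk=k$. It violates (b), so $P_\theta$ is reducible by Theorem \ref{thm.main} and (L3). Thus (ii) fails, and so does (iii).

This local model also shows that $j\alpha\in\Lambda$ and $\eta_{j\alpha}\geq2$ for $1\leq j\leq k$. So the divisors $D_{j\alpha}$ are exceptional over $Y_0$. If $\cK=\phi\,\cO_{\oD}$ for a rational function $\phi$, then by Lemma \ref{lem.codim1} the function $\phi$ has no zeros or poles along divisors of $Y_0$. It is therefore a unit, and all $r_{j\alpha}$ vanish.

By \eqref{eq.rj} this gives $b>-1$ and $kb+(m-1)\binom k2\leq0$. Hence $(m-1)(k-1)<2$, a contradiction. So (iv) fails.
\end{proof}

\section{Comparison to Segal--Tseu}\label{sec.comparison}

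\begin{proof}[Proof of Corollary \ref{cor.ST}]
Take $Q_{1,n}$ with $\bk=k<n$. Then $h(j)=-j$ and $\eta_j=jn$, so (b) holds. The window \eqref{eq.window} consists of the Schur powers $\mathbb S^\mu S$ with $0\leq\mu_k\leq\dots\leq\mu_1<n$, which is the window used in \cite{ST}. By Section \ref{sec.polynomial} the scheme $P$ is integral, and $\cO_P$ is the kernel for this window.

We have $E_0=Y_0$, and $E_\pm\subset Y_\pm$ are the open subsets where $x$, respectively $y$, has rank $k$. So $E_+\times_{E_0}E_-$ is open in $P$, hence integral. These open subsets contain the critical locus of $W=\operatorname{tr}(pyx)$, so restriction to them preserves the categories of matrix factorizations \cite[\S5]{HLS}. The claim about the kernel now follows from Remark \ref{rem.MF}.

Finally, by \cite[\S4.1]{ST} the scheme $E_+\times_{E_0}E_-$ is a Zariski locally trivial bundle over a product of Grassmannians, whose fibre is cut out by the stated equations. So these equations generate a prime ideal.
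\end{proof}

With more loops the structure sheaf is replaced by a determinantal ideal. Let $I_j\subset\cO_P$ be generated by the $j\times j$ minors of $a$.

\begin{prop}\label{prop.loops}
For the framed flop of $Q_{m,n}$ with $m\geq1$ and $\bk=k$, the ideal
$$(I_1I_2\cdots I_{k-1})^{m-1}\subset\cO_P$$
is the kernel of a window equivalence.
\end{prop}

\begin{proof}
Here $\eta_j=jn+(m-1)j(k-j)$. Take $\delta\cdot j=\eta_j/2+(m-1)\binom j2-\epsilon j$. Its window is
$$(m-1)\binom j2\leq\chi(J)<(m-1)\binom j2+\eta_j,\qquad j=|J|\geq1 .$$
This window is polynomial. So by Proposition \ref{prop.ideal}, $\cK$ is generated by the entries of the matrices $\mathbb S^\mu(a)$, for $\mu$ in the window.

Put $\rho=(m-1)(k-1,\dots,1,0)$. The ideal in the statement is generated by the entries of $F(a)$, where $F=\bigotimes_{j<k}(\wedge^jS)^{\otimes(m-1)}$. The constituents of $F$ are the $\mathbb S^\nu S$ with $|\nu|=|\rho|$ and $\nu\preceq\rho$ in dominance order. They lie in the window because $\rho$ does. This gives one inclusion.

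For the other, by Pieri's rule it suffices to show that each Young diagram $\mu$ in the window contains such a $\nu$. The lower bounds say that $\sum_{i\geq s}\mu_i\geq\sum_{i\geq s}\rho_i$ for all $s$. If $|\mu|>|\rho|$, remove a box from the last row $r$ of maximal length.

This preserves the lower bounds unless equality held for some $s\leq r$. In that case $\mu_1=\dots=\mu_s\leq\rho_s$, which gives $|\mu|\leq|\rho|$, a contradiction. Repeating the step, we reach a diagram $\nu\subset\mu$ of size $|\rho|$ with $\nu\preceq\rho$.
\end{proof}

\end{document}
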